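\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\St}{\mathcal S}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{property}{Property}

\title{A Short Proof of the Absorbing-State Phase Transition\\
for Stochastic Sandpiles and Activated Random Walks on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rolla and Sidoravicius showed that the stochastic sandpile and the activated random walk on $\Z$ fixate at low density and stay active at high density.
We give one short, self-contained proof for both models, by solving a mass-balance inequality one site at a time.
It raises their lower bound on the critical density of the sandpile from $\frac14$ to $\frac23$, and with a few more lines to $\frac34$.
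\end{abstract}

\section{Introduction}

In many conservative particle systems, crowded sites spread activity while isolated particles come to rest.
The density decides which effect prevails.
The resulting absorbing-state phase transition is the mechanism proposed in the physics literature to explain self-organized criticality~\cite{DMVZ}.

Two standard examples are the Stochastic Sandpile Model (SSM), where particles leave a site in pairs, and the Activated Random Walk model (ARW), where they walk individually and fall asleep at rate $\lambda$ when alone.
Rolla and Sidoravicius~\cite{RS} proved that on $\Z$ each model has a critical density $\mu_c\leqslant1$, with $\mu_c\geqslant\frac14$ for the SSM and $\mu_c\geqslant\frac{\lambda}{1+\lambda}$ for the ARW.
They explore the future path of each particle and set a trap on it.
Bringing the particle to its trap requires a modified dynamics, different for each model.

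\medskip

Other proofs of fixation have appeared since.
Sidoravicius and Teixeira~\cite{SiT} treated all dimensions by multi-scale analysis.
The weak stabilization method of Stauffer and Taggi~\cite{StT} gives a short proof of the bound $\frac{\lambda}{1+\lambda}$, also in higher dimensions.
Campailla, Forien and Taggi~\cite{CFT} adapted it to the SSM, with a constant well below $\frac14$.
The best bound we know of for the SSM on $\Z$ is $\frac12$, which Podder and Rolla~\cite{PR} obtained by adding a parity analysis to the method of traps.
These arguments work with toppling sequences and the abelian property, and they need a separate criterion \cite[Lemma~4]{RS} to reach the continuous-time process.

The work closest to ours is that of Hoffman, Johnson and Junge~\cite{HJJ} on the symmetric ARW.
They build solutions of the mass-balance equations from left to right, encode them as paths in a process called layer percolation, and observe that $\mu_c>0$ follows easily from this theory.
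Johnson and Richey~\cite{JR} paste two such solutions at the origin to bound the odometer on $\Z$.
We take both ideas from these papers; for the ARW, our recursion is a simplified form of the one-step greedy path of~\cite{HJJ}.

\medskip

Our contribution is a single elementary argument which proves both theorems of~\cite{RS} in full, including the passage to continuous time.
It needs no abelian property, traps, enforced activation, half-topplings or layer percolation.
Only the existence of the infinite system, in the sense of~\eqref{eq:local} below, is taken from the literature on these models.

\paragraph{About the proof.}
Fixation turns out to be equivalent to the existence of a solution to a system of inequalities, one for each site, in which the unknowns are numbers of topplings.
On $\Z$ the system can be solved outwards from the origin: each site topples as often as its inner neighbor can tolerate.
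This works as long as the storage room found so far covers the particles found so far.
The difference between the two behaves like a random walk, with positive drift at low density.
The two models differ only in a two-line computation of that drift.

\medskip

Section~\ref{sec:models} states the theorems.
Section~\ref{sec:rep} reduces them to the system of inequalities, and Section~\ref{sec:strategy} solves it.
The theorems are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} contains the bound $\frac34$.

\section{The models and results}
\label{sec:models}

Both models start from a configuration $\eta=(\eta(x))_{x\in\Z}$ of i.i.d.\ Poisson numbers of particles with mean $\mu>0$.
We write $\N_0=\{0,1,2,\dots\}$.

\paragraph{Stochastic Sandpile Model.}
The state of a site is its number of particles, and the site is \emph{unstable} if this number is at least two.
An unstable site \emph{topples} at rate $1$: two of its particles jump, independently, each to the left or to the right with probability $\frac12$.

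\paragraph{Activated Random Walk model.}
Fix $\lambda>0$ and $q\in[0,1]$.
Particles are active or asleep, and initially all are active.
An active particle jumps at rate $1$, to the left with probability $q$ and to the right otherwise.
If it is alone at its site, it also falls asleep at rate $\lambda$.
A sleeping particle does not move, and wakes up as soon as another particle arrives.
The state of a site records how many particles it holds and whether they are active.
The site is \emph{unstable} if it holds an active particle, and each jump out of it is called a \emph{toppling}.

\medskip

In either model, let $\Pb_M$ be the law of the process started from the particles of $\eta$ lying in $[-M,M]$.
This is a non-explosive Markov chain with finitely many particles.
The law $\Pb$ of the infinite system lives on paths that are c\`adl\`ag at each site, and is characterized by
\begin{equation}
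\label{eq:local}
\Pb(E)=\lim_{M\to\infty}\Pb_M(E)
\end{equation}
for all events $E$ determined by finitely many sites during a bounded time interval.
This is the standard construction of the process; see~\cite{Andjel}, \cite[Section~2]{RS} and~\cite{Rolla}.

The system \emph{locally fixates} if the state of every site is eventually constant, and it \emph{stays active} if not.

\begin{theorem}
\label{thm:ssm}
For the SSM there is a number $\mu_c\in[\frac23,1]$ such that local fixation has probability one when $\mu<\mu_c$ and probability zero when $\mu>\mu_c$.
\end{theorem}

\begin{theorem}
\label{thm:arw}
For the ARW with any $\lambda>0$ and $q\in[0,1]$, there is a number $\mu_c\in[\frac{\lambda}{1+\lambda},1]$ such that local fixation has probability one when $\mu<\mu_c$ and probability zero when $\mu>\mu_c$.
\end{theorem}

We treat the two models together, writing
\[
\theta=\tfrac23\ \text{ for the SSM},\qquad \theta=\tfrac{\lambda}{1+\lambda}\ \text{ for the ARW}.
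\]

\section{The Diaconis--Fulton representation with capacities}
\label{sec:rep}

Following Diaconis and Fulton~\cite{DF}, we attach the randomness to the sites.
Recording the sleep instructions as capacities lets one notation cover both models.

\paragraph{Representation.}
Each site $x$ carries a \emph{stack} $(L_x(k),R_x(k),C_x(k))_{k\in\N_0}$.
Its first $k$ topplings will send $L_x(k)$ particles to the left and $R_x(k)$ to the right, and $C_x(k)$ is its \emph{capacity} after $k$ topplings.
\begin{itemize}
\item For the SSM, $L_x$ is a random walk from $0$ with Binomial$(2,\frac12)$ steps, $R_x(k)=2k-L_x(k)$, and $C_x(k)=1$.
\item For the ARW, $L_x$ is a random walk from $0$ with Bernoulli$(q)$ steps, $R_x(k)=k-L_x(k)$, and the $C_x(k)$ are i.i.d.\ Bernoulli$(\theta)$ variables independent of $L_x$.
\end{itemize}
The stacks are independent of each other and of $\eta$.
Let $\PP$ be the joint law of $\eta$ and the stacks.

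We realize $\Pb_M$ from these variables and independent exponential clocks.
Topplings take their directions from the stacks, and occur at the usual rate at sites with two or more particles.
In the ARW, a lone active particle acts at rate $1+\lambda$.
If its site $x$ has toppled $k$ times, it then falls asleep if $C_x(k)=1$ and jumps if $C_x(k)=0$.

No capacity is read twice.
Indeed, after $C_x(k)$ is read, either $x$ topples at once or its particle sleeps, and in the latter case the next action at $x$ occurs with at least two particles present and is a toppling.
So each variable is independent of the past when it is read, and the process has law $\Pb_M$.

\paragraph{Properties.}
The following two facts are immediate from this realization.

\begin{property}
\label{p:topple}
Just before its $(k+1)$-th toppling, $x$ holds more than $C_x(k)$ particles.
\end{property}

\begin{property}
\label{p:rest}
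If $x$ is stable and has toppled $k$ times, it holds at most $C_x(k)$ particles.
\end{property}

An \emph{odometer} is any function $u:\Z\to\N_0$.
Its mass balance at $x$ is
\[
N_x(u)=\eta(x)+R_{x-1}(u(x-1))+L_{x+1}(u(x+1))-L_x(u(x))-R_x(u(x)).
\]
We say that $u$ \emph{stabilizes} $x$ if
\begin{equation}
\label{eq:stab}
N_x(u)\leqslant C_x(u(x)),
\end{equation}
and that $u$ is \emph{stabilizing} if this holds for all $x\in\Z$.
We do not require $u$ to come from any sequence of topplings, and $N_x(u)$ may be negative.
Since $R_{x-1}$ and $L_{x+1}$ are non-decreasing, we have a third fact.

\begin{property}
\label{p:mono}
If $u$ stabilizes $x$, and $v\leqslant u$ is an odometer with $v(x)=u(x)$, then $v$ stabilizes~$x$.
\end{property}

\paragraph{Consequences.}
Let $\St$ be the event that a stabilizing odometer exists.
With $\inf\emptyset=\infty$, put
\[
m_n(x)=\inf\{u(x): u\text{ stabilizes every site of }[-n,n]\},
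\qquad m(x)=\lim_{n\to\infty}m_n(x).
\]
The limit is non-decreasing, and $m_n$ is measurable because the condition on $u$ involves finitely many of its values.

\begin{lemma}
\label{lem:least}
The event $\St$ occurs if and only if $m$ is finite everywhere, and then $m$ is the smallest stabilizing odometer.
\end{lemma}

\begin{proof}
Clearly $m\leqslant u$ for every stabilizing $u$.
Suppose $m$ is finite and fix $x$.
Take $n\geqslant|x|$ so large that $m_n=m$ on $\{x-1,x,x+1\}$, and take $u$ attaining the infimum that defines $m_n(x)$.
By Property~\ref{p:mono}, $m_n$ stabilizes $x$, hence so does $m$.
\end{proof}

The next lemma plays the role of \cite[Lemma~4]{RS}.
The first of the two inequalities in its proof is the least action principle, in the form used in~\cite{FLP,HJJ}.

\begin{lemma}
\label{lem:criterion}
$\Pb(\text{local fixation})=\PP(\St)\in\{0,1\}$.
\end{lemma}

\begin{proof}
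The event $\St$ is a shift-invariant event of an i.i.d.\ family indexed by $\Z$, so $\PP(\St)\in\{0,1\}$.

Let $h_t(x)$ count the topplings of $x$ up to time $t$, and let $h_\infty=\lim_t h_t$.
These are the times at which the number of particles at $x$ drops, so $h_t(x)$ is finite and is determined by the path at $x$.
Two facts hold under each $\Pb_M$, and hence under $\Pb$ by~\eqref{eq:local}.
First, while none of $x-1,x,x+1$ topples, the state of $x$ changes at most once.
Second, the probability that $x$ stays in one unstable state throughout $[s,s+t]$ is at most $e^{-t}$.
So, up to null sets, local fixation means that $h_\infty$ is finite everywhere, and it implies that every site is eventually stable.

We claim that for every deterministic odometer $w$,
\begin{equation}
\label{eq:law}
\Pb(h_\infty\leqslant w)=\PP(m\leqslant w).
\end{equation}
The lemma follows from Lemma~\ref{lem:least} by taking the supremum over $w$.
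Indeed, any random $g:\Z\to\N_0\cup\{\infty\}$ satisfies $\sup_w P(g\leqslant w)=P(g\text{ is finite everywhere})$, as one sees by choosing $w(x)$ with $P(w(x)<g(x)<\infty)\leqslant\varepsilon2^{-|x|}$.

To prove~\eqref{eq:law}, we use the above realization of $\Pb_M$.
There $x$ holds at most $N_x(h_t)$ particles at time $t$, with equality if $|x|\leqslant M$.

Suppose that $m\leqslant w$, so that $m$ is stabilizing.
Then $h_t\leqslant m$ for all $t$.
Otherwise, consider the first toppling that violates this inequality, say at $x$.
Just before it we have $h\leqslant m$ and $h(x)=m(x)$, so $x$ holds at most $C_x(h(x))$ particles by Property~\ref{p:mono}.
This contradicts Property~\ref{p:topple}.
Therefore
\[
\Pb_M\big(h_t\leqslant w\text{ on }[-n,n]\big)\geqslant\PP(m\leqslant w).
\]
Letting $M\to\infty$, then $t\to\infty$, then $n\to\infty$ gives ``$\geqslant$'' in~\eqref{eq:law}.

Conversely, let $E_{n,t}$ be the event that, at time $t$, every $x\in[-n,n]$ is stable and has $h_t(x)\leqslant w(x)$.
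If $M\geqslant n$ and $E_{n,t}$ occurs, then $h_t$ stabilizes every site of $[-n,n]$ by Property~\ref{p:rest}, so $m_n\leqslant w$ on $[-n,n]$.
In the infinite system, a.s.\ on $\{h_\infty\leqslant w\}$, the event $E_{n,t}$ occurs for all large~$t$.
By Fatou's lemma and~\eqref{eq:local},
\[
\Pb(h_\infty\leqslant w)\leqslant\liminf_{t\to\infty}\,\lim_{M\to\infty}\Pb_M(E_{n,t})\leqslant\PP\big(m_n\leqslant w\text{ on }[-n,n]\big).
\]
As $n\to\infty$, the events on the right decrease to $\{m\leqslant w\}$.
\end{proof}

\section{Strategy for stabilization}
\label{sec:strategy}

Once $u(x-1)$ and $u(x)$ are known, inequality~\eqref{eq:stab} is an upper bound on the number of particles that $x+1$ may send to the left.
We let $x+1$ topple as many times as this bound allows, and move on.
The only danger is that the bound becomes negative.

\begin{lemma}
\label{lem:half}
Let $\mu<\theta$.
With probability at least $1-\mu/\theta$, there is $u:\N_0\to\N_0$ which stabilizes every $x\geqslant1$ and satisfies $u(0)=0$ and $L_1(u(1))=0$.
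Its construction uses only the particles and stacks at positive sites.
\end{lemma}

\begin{proof}
For the ARW with $q=0$, take $u(x)=\eta(1)+\dots+\eta(x)$.
In all other cases $L_x(k)\to\infty$ a.s.\ as $k\to\infty$, and we proceed as follows.

Write $\ell_x,r_x,c_x$ for the values of $L_x,R_x,C_x$ at $u(x)$.
Then $u$ stabilizes $x$ if and only if
\begin{equation}
\label{eq:D}
\ell_{x+1}\leqslant r_x+D_x,\qquad\text{where}\quad D_x=\ell_x+c_x-r_{x-1}-\eta(x).
\end{equation}
Start with $u(0)=0$ and $D_0=0$, so that $r_0=0$.
For $x=1,2,\dots$, provided that $D_{x-1}\geqslant0$, set
\[
b_x=r_{x-1}+D_{x-1},\qquad u(x)=\max\{k\in\N_0: L_x(k)\leqslant b_x\},
\]
and define $D_x$ by~\eqref{eq:D}.
Let $T$ be the first $x$ with $D_x<0$, at which point we stop.
If $T=\infty$, then~\eqref{eq:D} holds for all $x\geqslant1$ and $\ell_1\leqslant b_1=0$, as required.
It remains to show that $\PP(T<\infty)\leqslant\mu/\theta$.

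By the definitions of $D_x$ and $b_x$,
\[
D_x=D_{x-1}+G_x-\eta(x),\qquad\text{where}\quad G_x=c_x-(b_x-\ell_x).
\]
Let $\F_{x-1}$ be generated by the particles and stacks at $1,\dots,x-1$, and condition on $\F_{x-1}$, on the event $T\geqslant x$.
Then $b_x$ is a constant, so $G_x$ depends only on the stack at $x$ and is independent of $\eta(x)$.
Moreover, \emph{$G_x$ is a Bernoulli variable with parameter at least $\theta$}:
\begin{itemize}
\item In the ARW, the steps of $L_x$ are $0$ or $1$, so $\ell_x=b_x$ and $G_x=C_x(u(x))$.
The index $u(x)$ is independent of the capacities at $x$, so $G_x$ is Bernoulli$(\theta)$.
\item In the SSM, $c_x=1$ and $\ell_x\in\{b_x-1,b_x\}$.
So $G_x=1$, unless the walk $L_x$ reaches $b_x-1$ and its next non-zero step equals $2$, in which case $G_x=0$.
A non-zero step equals $2$ with probability $\frac13$.
\end{itemize}
With $z=\mu/\theta<1$, we get on $\{T\geqslant x\}$ that
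\[
E\big[z^{G_x-\eta(x)}\,\big|\,\F_{x-1}\big]
\leqslant(1-\theta+\theta z)\,e^{\mu(1/z-1)}
=\big(1-(\theta-\mu)\big)\,e^{\theta-\mu}\leqslant1.
\]
Thus $z^{D_{x\wedge T}}$ is a non-negative supermartingale started from $1$.
Since $z^{D_T}\geqslant1/z$ when $T<\infty$, we conclude that $\PP(T<\infty)\leqslant z$.
\end{proof}

\section{Phase transition for both models}
\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:ssm} and~\ref{thm:arw}]
Removing particles from $\eta$ preserves~\eqref{eq:stab}, and Poisson variables are stochastically increasing in their mean.
So $\PP(\St)$ is non-increasing in $\mu$.
By Lemma~\ref{lem:criterion}, it suffices to show that $\PP(\St)>0$ when $\mu<\theta$, and that $\PP(\St)=1$ forces $\mu\leqslant1$.
We can then take $\mu_c=\sup\{\mu:\PP(\St)=1\}$.

\medskip

Let $\mu<\theta$.
Apply Lemma~\ref{lem:half} to the positive sites, and its mirror image to the negative sites.
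(Reflection replaces $q$ by $1-q$ and leaves $\theta$ unchanged.)
By independence, with probability at least $e^{-\mu}(1-\mu/\theta)^2$ both constructions succeed and $\eta(0)=0$.
The two halves then form an odometer $u$ which stabilizes every $x\ne0$.
It moves no particle into or out of the origin, so $N_0(u)=0$ and $u$ stabilizes the origin too.
Hence $\PP(\St)>0$.

\medskip

Now suppose that $\PP(\St)=1$.
We use the usual conservation of mass argument.
The net flow from $x$ to $x+1$ under $m$ is
\[
J(x)=R_x(m(x))-L_{x+1}(m(x+1)).
\]
It is a.s.\ finite, and its law does not depend on $x$, because the smallest stabilizing odometer commutes with shifts.
By~\eqref{eq:stab} we have $\eta(x)+J(x-1)-J(x)\leqslant1$, so
\[
\frac1n\sum_{x=1}^n\eta(x)\leqslant1+\frac{J(n)-J(0)}{n}.
\]
In probability, the left side tends to $\mu$ and the right side to $1$.
Hence $\mu\leqslant1$.
\end{proof}

\section{Concluding remarks}
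\label{sec:remarks}

The same odometer gives $\mu_c\geqslant\frac34$ for the SSM.
Let $s_b$ be the probability that the walk $L_x$ never visits $b$.
Then $s_0=0$ and $s_b=\frac13(1-s_{b-1})$, so $s_b\to\frac14$.
Given $\mu<\theta'<\frac34$, choose $K$ such that $s_b\leqslant1-\theta'$ for all $b\geqslant K$.
With positive probability, $G_x=1$ and $\eta(x)=0$ for $x=1,\dots,K$, and then $D_K=K$.
Since $b_x\geqslant D_{x-1}$, from there on $G_x$ has conditional mean at least $\theta'$ until $D$ drops below $K$.
The supermartingale of Lemma~\ref{lem:half}, with $z=\mu/\theta'$, shows that such a drop has conditional probability at most $z<1$.
So the construction succeeds with positive probability, which is all that Section~\ref{sec:proof} needs.

Our construction is tied to nearest-neighbor jumps on $\Z$, since it uses the fact that each inequality~\eqref{eq:stab} brings in exactly one new unknown.
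It also says nothing about the strict inequality $\mu_c<1$, which for the SSM is proved in~\cite{HHRR,CFT}.

For the symmetric ARW, optimizing over longer and longer blocks of sites, instead of one site at a time, gives lower bounds that converge to $\mu_c$~\cite{HJJ}.
We do not know whether the same is true for the SSM.

\end{document}
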